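# A Short Proof of Root-$n$ Semiparametric Learning With Approximate Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradic, Chernozhukov, Newey and Zhu showed that the slope of a high-dimensional partially linear model can be estimated at the root-$n$ rate as soon as one of the two nuisance functions has approximate sparsity index above $1/2$. We give a short proof of this theorem, for their estimator and with the same asymptotic expansion. The proof allows heteroscedastic, heavy-tailed errors and slightly relaxes one growth condition. It needs no restricted eigenvalue theorem and no convergence rate for the less sparse nuisance function. Its only concentration tool is Bernstein's inequality for scalar variables. We also include a brief proof that the threshold $1/2$ is sharp.

## 1. Introduction

Regressions with more candidate regressors than observations are often run in order to learn a single coefficient. The rest of the model must then be regularized, and the resulting bias has to be removed. Most debiasing arguments bound the remaining error by a product of two estimation errors, so they require a rate for each of two nuisance functions.

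Bradic, Chernozhukov, Newey and Zhu (2025), henceforth BCNZ, proved that sparse models allow more: one sufficiently sparse nuisance function is enough, and the statistician need not know which one it is. Their proof nevertheless derives sharp rates for both. How much of that analysis does the theorem need? We show that consistency suffices for the less sparse function, and that the sparser one can be handled by elementary means.

### 1.1. Approximate sparsity

We observe $n$ independent copies of $(Y,D,\tilde Z)$ from the model
$$
Y=D\theta+f(\tilde Z)+\varepsilon,\qquad D=g(\tilde Z)+u,\qquad \mathbb E(\varepsilon\mid D,\tilde Z)=0,\quad \mathbb E(u\mid\tilde Z)=0. \tag{1.1}
$$
Let $Z=\psi(\tilde Z)\in\mathbb R^p$ be a dictionary and put $X=(D,Z^\top)^\top$. A function $h$ belongs to $\mathcal M_{C_0,\zeta}$ if
$$
\min_{\|w\|_0\le s}\|h(\tilde Z)-Z^\top w\|_2\le C_0s^{-\zeta}\qquad\text{for } s=1,\dots,p. \tag{1.2}
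$$
Throughout, $f\in\mathcal M_{C_0,\xi_1}$ and $g\in\mathcal M_{C_0,\xi_2}$ for constants $C_0,\xi_1,\xi_2>0$, and
$$
\xi=\max\{\xi_1,\xi_2\}.
$$

### 1.2. Main contributions

Our main contribution is a new proof of Theorem 4.1 of BCNZ, which gives root-$n$ estimation of $\theta$ when $\xi>1/2$. The original proof passes through twelve lemmas and two restricted eigenvalue theorems of Rudelson and Zhou (2013). Ours uses three short lemmas, all proved below. It rests on three observations.

- **The sparser coefficient vector is bounded in $\ell_1$.** Its Dantzig estimate inherits the bound. The sample Gram matrix in the constraint can therefore be replaced by the population matrix, using only entrywise concentration. This works even for the matrix of BCNZ that mixes two subsamples and need not be positive semidefinite.
- **The other vector only has to be estimated consistently in sample.** Let $r=\sqrt{\log(p)/n}$. A population Lasso supplies a feasible point of $\ell_1$-norm $o(1/r)$, and Hölder's inequality then gives consistency. No support size is ever bounded.
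- **The extra constraint of BCNZ is an instrumental variable equation.** When $g$ is the sparser function, the high-dimensional parameter cancels from this constraint up to $O(r)$. One scalar identity then gives both feasibility and an $n^{-1/4}$ rate for the preliminary slope.

### 1.3. Literature review

One-step corrections of $\ell_1$-regularized estimators are due to Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014). The estimator studied here is that of BCNZ. From their proof we keep the division into two cases, the decomposition (C.6), and the two conditioning arguments that their sample split was designed for. Wang and Shah (2024) use a related split.

Our tools also have precedents. A population Lasso serves as a comparison point in Chernozhukov, Newey and Singh (2022a) and in BCNZ, where its support is bounded in order to apply restricted eigenvalues. Entrywise replacement of a Gram matrix appears in van de Geer and Bühlmann (2009) and Cai, Liu and Luo (2011). The $\ell_1$ inequality behind Lemma 2.2 is familiar from Candès and Tao (2007). Prediction consistency from an $\ell_1$ bound alone is the "slow rate" idea; see Greenshtein and Ritov (2004). Chernozhukov, Newey and Singh (2022b) pair a fast rate with a slow one, assuming $\ell_1$ bounds on the coefficients. Here the less sparse vector may have unbounded $\ell_1$-norm. Our lower bound is a version of the standard mixture argument used by Ren et al. (2015), Cai and Guo (2017) and BCNZ.

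Later work develops different estimators. Liu, Wang and Wang (2023) allow one nuisance function to be arbitrary, without claiming efficiency. Gu (2026) treats general hypothesis classes under boundedness conditions, with an estimator whose form depends on which nuisance function is easier to learn. We know of no earlier proof of Theorem 4.1 other than the original one.

### 1.4. Notations and organization

The dimension $p$ and the law of the data may change with $n$. "Bounded" and $\lesssim$ refer to constants that do not. We write "whp" for "with probability tending to one". For a random variable, $\|W\|_q=(\mathbb E|W|^q)^{1/q}$. For a vector, $\|v\|_q$ is the $\ell_q$-norm, $|v|_{(j)}$ is its $j$th largest absolute entry, and $v_J$ keeps the entries in $J$ and sets the others to zero. The largest absolute entry of a matrix is $\|\cdot\|_{\max}$, and $e_j$ is the $j$th coordinate vector. We put
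$$
\Sigma=\mathbb EXX^\top,\qquad \sigma_u^2=\mathbb Eu^2,\qquad r=\sqrt{\log(p)/n},\qquad \rho=r^{(2\xi-1)/(2\xi+1)}.
$$

Section 2 states two deterministic lemmas. Sections 3 and 4 give the lower and upper bounds, which are logically independent. All proofs are in the Appendix.

## 2. Approximate Sparsity

Say that a vector $v$ has *decay* $\zeta>0$ if $|v|_{(j)}\lesssim j^{-\zeta-1/2}$ for all $j$. Appendix C checks that the projection coefficients of $f$ and $g$ have decay $\xi_1$ and $\xi_2$. In this section $r\to0$, and $G$ is a symmetric positive definite matrix with eigenvalues bounded above and away from zero.

The first lemma applies to any positive decay.

**Lemma 2.1.** *Let $v$ have decay $\zeta>0$, and let $v^\circ$ minimize $F(w)=(w-v)^\top G(w-v)+2r\|w\|_1$. Then*
$$
\|G(v^\circ-v)\|_\infty\le r,\qquad \|v^\circ\|_1\le\|v\|_1,\qquad \|v^\circ-v\|_2\to0,\qquad r\|v^\circ\|_1\to0 .
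$$

The second gives a rate when the decay exceeds $1/2$.

**Lemma 2.2.** *Let $v$ have decay $\xi>1/2$. Then $\|v\|_1\lesssim1$. If moreover a matrix $\hat G$ and vectors $\hat m,\hat v$ satisfy*
$$
\|\hat G-G\|_{\max}+\|\hat m-Gv\|_\infty+\|\hat G\hat v-\hat m\|_\infty\lesssim r,\qquad \|\hat v\|_1\le\|v\|_1,
$$
*then $\|\hat v-v\|_1\lesssim\rho$ and $\|\hat v-v\|_2^2\lesssim r\rho$.*

## 3. Lower Bound for Learning Individual Coefficients

A Gaussian submodel shows that the condition $\xi>1/2$ cannot be dropped.

**Assumption 1.** In (1.1), the vector $(Y,D,Z)$ is centered Gaussian with $\mathbb EZZ^\top=I_p$, and $f=Z^\top\beta\in\mathcal M_{C_0,\xi_1}$, $g=Z^\top\phi\in\mathcal M_{C_0,\xi_2}$. Also $|\theta|,\|\beta\|_2,\|\phi\|_2\le1$, and the variances of $u$ and $\varepsilon$ lie in $[1/2,2]$.

**Theorem 3.1.** *Let $\xi\le1/2$, $p\gg n^{2/(2\xi+1)}$ and $\log p\lesssim n$. Put $L=\log(p\,n^{-2/(2\xi+1)})$. There is a constant $c>0$ such that*
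$$
\liminf_{n\to\infty}\ \inf_{\check\theta}\ \sup_P\ P\Big(|\check\theta-\theta|\ge c\,(L/n)^{2\xi/(2\xi+1)}\Big)\ge\frac12,
$$
*where $\check\theta$ ranges over all estimators and $P$ over the laws in Assumption 1.*

Since $L\to\infty$, this excludes uniform root-$n$ consistency. For $\xi\le1/2$, the lower bound on $p$ is implied by Assumption 2(d) below. Under the dimension conditions of that assumption, $\xi>1/2$ is therefore necessary.

**Remark 3.1.** If $p\ge n^a$ with $a>2/(2\xi+1)$, then $L\asymp\log p$ and we recover the rate in Theorem 3.1 of BCNZ. Their printed statement bounds $p$ from below only through $n\lesssim p\log p$, which is not enough. It allows $p=\lfloor n/2\rfloor$, where least squares is unbiased with variance $\mathbb E\varepsilon^2/\{\sigma_u^2(n-p-2)\}\asymp1/n$.

## 4. Upper Bound for Learning Individual Coefficients

We recall the estimator of BCNZ. Split the sample into parts $I_1,I_2$ of sizes $n_1\asymp n_2\asymp n$, and let $\mathbb E_{n,\ell}$ be the average over $I_\ell$. For a constant $\lambda_0$, put $\lambda_1=\lambda_0r$ and $\lambda_2=\lambda_0n^{-1/4}$. Define
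$$
\begin{aligned}
\hat\phi&\in\arg\min\big\{\|w\|_1:\ \|\mathbb E_{n,1}ZZ^\top w-\mathbb E_{n,2}ZD\|_\infty\le\lambda_1\big\},\\
\hat\pi&\in\arg\min\big\{\|w\|_1:\ \|\mathbb E_{n,1}XX^\top w-e_1\|_\infty\le\lambda_1\big\}.
\end{aligned}
$$
Let $\hat\gamma=(\hat\theta,\hat\beta)$ minimize $|a|+\|b\|_1$ subject to
$$
|\mathbb E_{n,2}D(Y-Da-Z^\top b)|\le\lambda_1,\qquad \|\mathbb E_{n,2}Z(Y-Da)-\mathbb E_{n,1}ZZ^\top b\|_\infty\le\lambda_1, \tag{4.1}
$$
and
$$
|Q(a,b)|\le\lambda_2,\qquad\text{where}\quad Q(a,b)=\mathbb E_{n,2}D(Y-Da)-\hat\phi^\top\mathbb E_{n,1}ZZ^\top b. \tag{4.2}
$$
Each minimizer is chosen as a measurable function of the inputs of its program, and is zero if the program is infeasible. Set
$$
\tilde\theta_1=\hat\theta+\mathbb E_{n,1}\big[(X^\top\hat\pi)(Y-X^\top\hat\gamma)\big]. \tag{4.3}
$$
Exchanging $I_1$ and $I_2$ gives $\tilde\theta_2$, and the estimator is $\tilde\theta=(n_1\tilde\theta_1+n_2\tilde\theta_2)/n$.

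**Assumption 2.** For some constant $\kappa>0$:

(a) The eigenvalues of $\Sigma$ are bounded above and away from zero.

(b) $\mathbb E(\varepsilon^2\mid X)$, $\mathbb E(u^2\mid Z)$, $\sigma_u^{-2}$, $\mathbb E|\varepsilon|^{2+\kappa}$ and $\mathbb E|Y|^{2+\kappa}$ are bounded.

(c) Either $\|X\|_\infty$ is bounded, or $X$ is sub-Gaussian, meaning that $\|X^\top w\|_k\lesssim\sqrt k\,\|w\|_2$ for all $w$ and all $k\ge1$.

(d) $p\gg n^{1/(2\min\{\xi_1,\xi_2\})}$ and $\log p\ll n^{\kappa/(\kappa+2)}$.

This is implied by Assumption 2 of BCNZ, which has the smaller exponent $\kappa/(2\kappa+4)$ in (d).

**Theorem 4.1 (BCNZ).** *In model (1.1), let $f\in\mathcal M_{C_0,\xi_1}$ and $g\in\mathcal M_{C_0,\xi_2}$ with $\xi=\max\{\xi_1,\xi_2\}>1/2$. Suppose that Assumption 2 holds and $\log p\ll n^{1/2-1/(4\xi)}$. Then, for every sufficiently large constant $\lambda_0$,*
$$
\sqrt n(\tilde\theta-\theta)=\frac1{\sigma_u^2\sqrt n}\sum_{i=1}^nu_i\varepsilon_i+o_P(1),
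$$
*and $\tilde\theta-\theta=O_P(n^{-1/2})$.*

The growth condition in the theorem is equivalent to the first of the relations
$$
r\rho=o(n^{-1/2}),\qquad r=o(n^{-1/4}). \tag{4.4}
$$
The second follows because $r\le\rho\le1$ for large $n$.

## 5. Discussion

The proof separates the roles of the two indices. The larger one controls the bias, through the product $r\rho$. The smaller one is used only to make the dictionary's approximation error negligible and to obtain the two limits in Lemma 2.1. This explains why its size has no effect on the upper limit for $\log p$. The results of BCNZ on ordered dictionaries and on general linear functionals are separate theorems, which we have not revisited.

# Appendix

## A. Proofs for Section 2

In both proofs, $J$ indexes the $s$ largest absolute entries of $v$, or all entries if there are fewer than $s$.

*Proof of Lemma 2.1.* The first claim follows from the first-order condition, and the second from $F(v^\circ)\le F(v)$. For the last two, take $s=\lceil1/r\rceil$. Since $\|v\|_2\lesssim1$,
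$$
\|v^\circ-v\|_2^2+r\|v^\circ\|_1\lesssim F(v^\circ)\le F(v_J)\lesssim s^{-2\zeta}+r\sqrt s\to0.\qquad\square
$$

*Proof of Lemma 2.2.* Summing the decay bound gives $\|v\|_1\lesssim1$ and $\|v_{J^c}\|_1\lesssim s^{1/2-\xi}$. Put $\Delta=\hat v-v$. Then
$$
\|G\Delta\|_\infty\le\|G-\hat G\|_{\max}\|\hat v\|_1+\|\hat G\hat v-\hat m\|_\infty+\|\hat m-Gv\|_\infty\lesssim r,
$$
so $\|\Delta\|_2^2\lesssim\Delta^\top G\Delta\lesssim r\|\Delta\|_1$. The inequality $\|\hat v\|_1\le\|v\|_1$ gives $\|\Delta_{J^c}\|_1\le\|\Delta_J\|_1+2\|v_{J^c}\|_1$. Therefore
$$
\|\Delta\|_1\le2\sqrt s\,\|\Delta\|_2+2\|v_{J^c}\|_1\lesssim\sqrt{sr\|\Delta\|_1}+s^{1/2-\xi},
$$
which implies $\|\Delta\|_1\lesssim sr+s^{1/2-\xi}$. For $s=\lceil r^{-2/(2\xi+1)}\rceil$, both terms are of order $\rho$. $\square$

## B. Proof of Theorem 3.1

Let $k=\lceil(n/L)^{1/(2\xi+1)}\rceil$ and $q^2=c_1L/n$. Since $L\lesssim n$, we can fix $c_1\in(0,1/2)$ so small that $q^2k^{2\xi+1}\le\min\{C_0^2,1/2\}$. Form $k$ disjoint blocks of $N=\lfloor p/k\rfloor$ coordinates. Draw $b\in\mathbb R^p$ by placing the value $q$ at an independent uniform position in each block, with zeros elsewhere. Put $t=\|b\|_2^2/2=kq^2/2\le1/4$.

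Under $P_b$, let $Z\sim\mathcal N(0,I_p)$, let $S\mid Z\sim\mathcal N(Z^\top b,1-2t)$, and let $T\sim\mathcal N(0,1)$ be independent of $(S,Z)$. Set $Y=(S+T)/\sqrt2$ and $D=(S-T)/\sqrt2$. Given $Z$, both have mean $Z^\top b/\sqrt2$ and variance $1-t$, and their covariance is $-t$. Hence
$$
\theta=-\frac t{1-t},\quad \phi=\frac b{\sqrt2},\quad \beta=(1-\theta)\phi,\quad \sigma_u^2=1-t,\quad \mathbb E\varepsilon^2=(1-t)(1-\theta^2).
$$
The vectors $\beta,\phi$ are $k$-sparse, with $\ell_2$-norm at most $\|b\|_2\le\min\{1,C_0k^{-\xi}\}$. So $P_b$ satisfies Assumption 1. So does $P_0=\mathcal N(0,I_{p+2})$, with $\theta=0$.

Let $H_j$ be the orthonormal Hermite polynomials. Mehler's formula states that a standard normal pair with correlation $\varrho\in(-1,1)$ has density $\sum_{j\ge0}\varrho^jH_j(x)H_j(y)$ with respect to an independent pair. It implies $\mathbb EH_j(x)H_j(y)=\varrho^j$, which also holds for $\varrho=1$. Apply the formula to $(S,Z^\top b/\|b\|_2)$. For one observation and two draws $b,b'$, this gives
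$$
\mathbb E_{P_0}\Big[\frac{dP_b}{dP_0}\frac{dP_{b'}}{dP_0}\Big]=\sum_{j\ge0}(b^\top b')^j=\frac1{1-b^\top b'}\le e^{2b^\top b'},
$$
because $0\le b^\top b'\le1/2$.

For independent draws, $b^\top b'/q^2$ is binomial with parameters $(k,1/N)$. Also $k/N\lesssim k^2/p\lesssim e^{-L}$. Thus the mixture $\bar P$ of the laws $P_b^{\otimes n}$ satisfies
$$
1+\chi^2(\bar P,P_0^{\otimes n})\le\big(1+e^{2c_1L}/N\big)^k\le\exp\big(ke^{2c_1L}/N\big)\to1 .
$$
The total variation distance therefore tends to zero, and for every estimator
$$
P_0^{\otimes n}(|\check\theta|\ge t/2)+\bar P(|\check\theta|<t/2)\ge1-o(1).
$$
Each of these events forces $|\check\theta-\theta|\ge t/2\ge(c_1/4)(L/n)^{2\xi/(2\xi+1)}$ under the corresponding laws. $\square$

## C. Proof of Theorem 4.1

Write $\|W\|_{n,\ell}=(\mathbb E_{n,\ell}W^2)^{1/2}$. We begin with some consequences of the assumptions.

By Assumption 2(c), $D$ and $u=D-\mathbb E(D\mid\tilde Z)$ have bounded moments of each order. By Hölder's inequality, $uD$, $uY$ and $u\varepsilon$ have bounded second moments. Since $\mathbb EuY=\theta\sigma_u^2$, the slope $\theta$ is bounded. So are $\|f\|_2$ and $\|g\|_2$, by (1.1). Chebyshev's inequality gives
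$$
|\mathbb E_{n,\ell}uD-\sigma_u^2|+|\mathbb E_{n,\ell}u(Y-D\theta)|+|\mathbb E_{n,\ell}u\varepsilon|=O_P(n^{-1/2}). \tag{C.1}
$$

Let $Z^\top\beta$ and $Z^\top\phi$ be the $L_2$ projections of $f$ and $g$ on the dictionary, with residuals $\eta_f$ and $\eta_g$. By (1.2) with $s=p$ and Assumption 2(d), these residuals have $L_2$-norm $o(n^{-1/2})$. By Markov's inequality,
$$
\|\eta_f\|_{n,\ell}+\|\eta_g\|_{n,\ell}=o_P(n^{-1/2}). \tag{C.2}
$$
Put $\gamma=(\theta,\beta)$ and $\pi=\Sigma^{-1}e_1$, so that $Y=X^\top\gamma+\varepsilon+\eta_f$. Since $D-Z^\top\phi=u+\eta_g$ is orthogonal to $Z$,
$$
\pi=\pi_1(1,-\phi),\qquad \pi_1=\|u+\eta_g\|_2^{-2}=\sigma_u^{-2}+o(n^{-1}). \tag{C.3}
$$

For $2\le j\le p$, let $w$ attain the minimum in (1.2) for $f$ with $s=\lfloor j/2\rfloor$. At least $j-s$ of the $j$ largest entries of $\beta$ lie outside the support of $w$. Hence
$$
(j-s)|\beta|_{(j)}^2\le\|\beta-w\|_2^2\lesssim\|Z^\top(\beta-w)\|_2^2\le\|f-Z^\top w\|_2^2\lesssim s^{-2\xi_1}.
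$$
Also $\|\beta\|_2\lesssim\|f\|_2\lesssim1$. So $\beta$ and $\gamma$ have decay $\xi_1$. In the same way, $\phi$ and $\pi$ have decay $\xi_2$.

By (C.1) and the symmetry between the subsamples, it suffices to prove
$$
\tilde\theta_1-\theta=\sigma_u^{-2}\,\mathbb E_{n,1}u\varepsilon+o_P(n^{-1/2}). \tag{C.4}
$$

**Step 1: comparison points.** Apart from (4.2), the constraints of each program read $\|\hat Gw-\hat m\|_\infty\le\lambda_1$, with the following ingredients.

| Target $v$ | $G$ | $\hat G$ | $\hat m$ |
|---|---|---|---|
| $\phi$ | $\mathbb EZZ^\top$ | $\mathbb E_{n,1}ZZ^\top$ | $\mathbb E_{n,2}ZD$ |
| $\pi$ | $\Sigma$ | $\mathbb E_{n,1}XX^\top$ | $e_1$ |
| $\gamma$ | $\Sigma$ | $\mathbb E_{n,2}XX^\top$ with its lower right block replaced by $\mathbb E_{n,1}ZZ^\top$ | $\mathbb E_{n,2}XY$ |

Let $\phi^\circ$, $\pi^\circ$ and $\gamma^\circ=(\theta^\circ,\beta^\circ)$ be the nonrandom vectors given by Lemma 2.1. They are bounded in $\ell_2$ and are $o(1/r)$ in $\ell_1$. So Lemma D.1 applies to $Y$, the coordinates of $X$, and the variables $Z^\top\phi^\circ$, $X^\top\pi^\circ$ and $Z^\top\beta^\circ$. Moreover, $\mathbb E\hat m-Gv$ is zero in the first two rows. In the third it equals $\mathbb EX\eta_f$, whose entries are uniformly $o(r)$. Thus whp, in each row,
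$$
\|\hat G-G\|_{\max}+\|\hat m-Gv\|_\infty+\|(\hat G-G)v^\circ\|_\infty\lesssim r, \tag{C.5}
$$
with a constant that does not depend on $\lambda_0$. Since $\|G(v^\circ-v)\|_\infty\le r$, we obtain $\|\hat Gv^\circ-\hat m\|_\infty\le\lambda_1$ for large $\lambda_0$.

Consequently, whp, $\phi^\circ$ and $\pi^\circ$ are feasible and $\gamma^\circ$ satisfies (4.1). We work on this event. Whenever $v^\circ$ is feasible, the corresponding estimate satisfies
$$
\|\hat v\|_1\le\|v^\circ\|_1\le\|v\|_1 .
$$
If in addition $v$ has decay $\xi$, then (C.5) shows that Lemma 2.2 applies.

**Step 2: proof of (C.4) when $\xi_1=\xi$.** Here $\|\gamma^\circ\|_1\le\|\gamma\|_1\lesssim1$. By (4.1) and the constraint on $\hat\phi$,
$$
|Q(\gamma^\circ)|=\big|\mathbb E_{n,2}D(Y-X^\top\gamma^\circ)+(\mathbb E_{n,2}ZD-\mathbb E_{n,1}ZZ^\top\hat\phi)^\top\beta^\circ\big|\le\lambda_1(1+\|\beta^\circ\|_1)=o(\lambda_2).
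$$
So $\gamma^\circ$ is feasible, and Lemma 2.2 gives $\|\hat\gamma-\gamma\|_1\lesssim\rho$.

Both $\hat\pi$ and $\pi^\circ$ are feasible, so
$$
\|X^\top(\hat\pi-\pi^\circ)\|_{n,1}^2\le\|\hat\pi-\pi^\circ\|_1\,\|\mathbb E_{n,1}XX^\top(\hat\pi-\pi^\circ)\|_\infty\le4\lambda_1\|\pi^\circ\|_1\to0 .
$$
Together with $\|\pi^\circ-\pi\|_2\to0$ and Markov's inequality, this gives $\|X^\top(\hat\pi-\pi)\|_{n,1}=o_P(1)$. Now (4.3) reads
$$
\begin{aligned}
\tilde\theta_1-\theta={}&\mathbb E_{n,1}\varepsilon X^\top\pi+(e_1-\mathbb E_{n,1}XX^\top\hat\pi)^\top(\hat\gamma-\gamma)\\
&+\mathbb E_{n,1}\eta_fX^\top\hat\pi+\mathbb E_{n,1}\varepsilon X^\top(\hat\pi-\pi).
\end{aligned} \tag{C.6}
$$
Since $X^\top\pi=\pi_1(u+\eta_g)$, the first term equals the right side of (C.4), by (C.1)–(C.3). The second is $O(r\rho)=o(n^{-1/2})$. The third is $o_P(n^{-1/2})$ by (C.2) and the Cauchy–Schwarz inequality.

For the fourth, condition on $(X_i)_{i\in I_1}$, which determines $\hat\pi$. The term has conditional mean zero and conditional variance $\lesssim n^{-1}\|X^\top(\hat\pi-\pi)\|_{n,1}^2=o_P(n^{-1})$. This proves (C.4).

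*In the remaining steps $\xi_2=\xi$.* Lemma 2.2 and (4.4) then give $\|\phi\|_1+\|\pi\|_1\lesssim1$ and
$$
\|\hat\phi-\phi\|_1+\|\hat\pi-\pi\|_1\lesssim\rho,\qquad \|\hat\phi-\phi\|_2+\|\hat\pi-\pi\|_2=o(n^{-1/4}). \tag{C.7}
$$

**Step 3: $\gamma^\circ$ is feasible and $\hat\theta-\theta=O_P(n^{-1/4})$.** Put $\hat u=D-Z^\top\hat\phi$. The entrywise bound of Lemma D.1 gives
$$
\|Z^\top(\hat\phi-\phi)\|_{n,2}^2\lesssim\|\hat\phi-\phi\|_2^2+r\|\hat\phi-\phi\|_1^2=o(n^{-1/2}).
$$
With (C.2), this yields $\|\hat u-u\|_{n,2}=o_P(n^{-1/4})$. Now use the identity
$$
Q(a,b)=\mathbb E_{n,2}\hat u(Y-Da)+\hat\phi^\top\big\{\mathbb E_{n,2}Z(Y-Da)-\mathbb E_{n,1}ZZ^\top b\big\}.
$$
Under (4.1), the last term is at most $\|\hat\phi\|_1\lambda_1=o(n^{-1/4})$ in absolute value. In the first term, write $Y-Da=(Y-D\theta)+D(\theta-a)$, replace $\hat u$ by $u$ using Cauchy–Schwarz, and apply (C.1). Uniformly over $(a,b)$ satisfying (4.1), we get
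$$
Q(a,b)=(\theta-a)\{\sigma_u^2+o_P(1)\}+o_P(n^{-1/4}). \tag{C.8}
$$
Since $|\theta^\circ-\theta|=|\pi^\top\Sigma(\gamma^\circ-\gamma)|\le\|\pi\|_1r$, this shows that $Q(\gamma^\circ)=o_P(\lambda_2)$. So $\gamma^\circ$ is feasible whp. Then $\hat\gamma$ satisfies (4.1) and (4.2), and (C.8) at $\hat\gamma$ gives $\hat\theta-\theta=O_P(n^{-1/4})$.

**Step 4: $\hat\gamma$ is consistent in sample.** For $w=(a,b)\in\{\hat\gamma,\gamma^\circ\}$ we have $a=O_P(1)$. By (4.1) and Lemma D.1,
$$
\|\mathbb E_{n,1}Z(Y-X^\top w)\|_\infty\le\lambda_1+\|(\mathbb E_{n,1}-\mathbb E_{n,2})Z(Y-Da)\|_\infty=O_P(r). \tag{C.9}
$$
So $h=X^\top(\hat\gamma-\gamma^\circ)$ satisfies $\|\mathbb E_{n,1}Zh\|_\infty=O_P(r)$, and
$$
\|h\|_{n,1}^2=(\hat\theta-\theta^\circ)\,\mathbb E_{n,1}Dh+(\hat\beta-\beta^\circ)^\top\mathbb E_{n,1}Zh\le o_P(1)\|h\|_{n,1}+2\|\gamma^\circ\|_1O_P(r).
$$
As $r\|\gamma^\circ\|_1\to0$, we get $\|h\|_{n,1}=o_P(1)$. Since $\|\gamma^\circ-\gamma\|_2\to0$ and $\hat\theta-\theta=o_P(1)$, it follows that
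$$
\|Z^\top(\hat\beta-\beta)\|_{n,1}=o_P(1). \tag{C.10}
$$

**Step 5: proof of (C.4) when $\xi_2=\xi$.** Write $\hat\pi=(\hat\pi_1,\hat\pi_{-1})$ and $d=\hat\pi_{-1}+\hat\pi_1\phi$. Since $\pi_{-1}+\pi_1\phi=0$, (C.7) gives $\|d\|_1\lesssim\rho$. The two factors in (4.3) are
$$
X^\top\hat\pi=\hat\pi_1(u+\eta_g)+Z^\top d,\qquad \hat\varepsilon:=Y-X^\top\hat\gamma=\varepsilon+\eta_f-D(\hat\theta-\theta)-Z^\top(\hat\beta-\beta),
$$
and $\|\hat\varepsilon\|_{n,1}=O_P(1)$. Multiplying out,
$$
\begin{aligned}
\tilde\theta_1-\theta={}&\hat\pi_1\mathbb E_{n,1}u\varepsilon+(\hat\theta-\theta)(1-\hat\pi_1\mathbb E_{n,1}uD)+d^\top\mathbb E_{n,1}Z\hat\varepsilon\\
&+\hat\pi_1\mathbb E_{n,1}(u\eta_f+\eta_g\hat\varepsilon)-\hat\pi_1\mathbb E_{n,1}uZ^\top(\hat\beta-\beta).
\end{aligned}
$$
By (C.3) and (C.7), $\hat\pi_1=\sigma_u^{-2}+o_P(n^{-1/4})$. So the first term equals the right side of (C.4). The second is $O_P(n^{-1/4})\,o_P(n^{-1/4})$, by Step 3 and (C.1). The third is $O_P(\rho r)=o_P(n^{-1/2})$, by (C.9). The fourth is $o_P(n^{-1/2})$, by (C.2) and Cauchy–Schwarz.

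For the last term, condition on the observations in $I_2$ and on $(Z_i)_{i\in I_1}$. These determine $\hat\phi$ and $\hat\beta$. The variables $(u_i)_{i\in I_1}$ remain independent and centered, with bounded variances. Hence $\mathbb E_{n,1}uZ^\top(\hat\beta-\beta)$ has conditional mean zero, and its conditional variance is $o_P(n^{-1})$ by (C.10). This proves (C.4) and the theorem. $\square$

## D. A General Lemma

We use Bernstein's inequality in the following form (Boucheron, Lugosi and Massart, 2013, Theorem 2.10). If $\mathbb E|U|^k\le\frac12k!\,\nu M^{k-2}$ for all integers $k\ge2$, then for all $t>0$,
$$
P\Big(|(\mathbb E_{n,\ell}-\mathbb E)U|>\sqrt{2\nu t/n_\ell}+Mt/n_\ell\Big)\le2e^{-t}.
$$

**Lemma D.1.** *Let Assumption 2 hold and $r\to0$. Let $\mathcal W$ consist of $Y$ and of $O(p)$ variables $X^\top w$, where the vectors $w$ are nonrandom and satisfy $\|w\|_2\lesssim1$ and $\|w\|_1\lesssim1/r$ uniformly. Then whp*
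$$
\max_{\ell\in\{1,2\}}\ \max_{W\in\mathcal W}\ \|(\mathbb E_{n,\ell}-\mathbb E)XW\|_\infty\lesssim r .
$$

*Proof.* Let $V$ be any coordinate of $X$. Under either part of Assumption 2(c), $\|V\|_k\lesssim\sqrt k$. By Hölder's inequality and the bound on $\mathbb E|Y|^{2+\kappa}$, there is a constant $C$ with $\mathbb E|V|^kY^2\le(Ck)^{k/2}$ for all $k\ge1$.

We may replace $Y$ by $\bar Y=Y\mathbf 1\{|Y|\le1/r\}$. Indeed, the probability that this changes any observation is $\lesssim nr^{2+\kappa}$, which tends to zero by Assumption 2(d). The change in the mean is $|\mathbb EV(Y-\bar Y)|\le r\,\mathbb E|V|Y^2\lesssim r$.

Each product $U=VW$ now satisfies $\mathbb E|U|^k\le K^kk!\,r^{2-k}$ for all $k\ge2$, with a common constant $K$. This follows from $k^k\le e^kk!$ and the following bounds.

- If $W=\bar Y$, then $\mathbb E|U|^k\le r^{2-k}\,\mathbb E|V|^kY^2$.
- If $W=X^\top w$ and $X$ is bounded, then $|U|\lesssim\|w\|_1\lesssim1/r$ and $\mathbb EU^2\lesssim w^\top\Sigma w\lesssim1$.
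- If $W=X^\top w$ and $X$ is sub-Gaussian, then $\|U\|_k\le\|V\|_{2k}\|W\|_{2k}\lesssim k$.

Apply Bernstein's inequality with $\nu=2K^2$, $M=K/r$ and $t=3\log p$. Each product has deviation $\lesssim r$ except with probability $2p^{-3}$. There are $O(p^2)$ products and $p\to\infty$, so a union bound finishes the proof. $\square$
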